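# Finite temperature coherence of the weakly interacting Bose gas in an optical lattice, and its threshold lattice height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muradyan and Anglin computed the condensed fraction $f_0$ of an ideal Bose gas in an optical lattice plus harmonic trap, and found that it describes experiments only up to a threshold lattice height. We derive the coherence of the interacting gas on both sides of such a threshold. We work in the three-dimensional Bose-Hubbard model, taking the thermodynamic limit before the weak coupling limit. We prove that the quasimomentum distribution is the sum of an ideal thermal cloud and a core governed by the classical XY model. Its sharp peak has weight $f_0\Phi(\kappa)$, where $\kappa$ is the ratio of the central Josephson energy to the temperature and $\Phi$ is a trap average of the squared XY magnetization. The true condensate fraction lies between $f_0(1-C_0/\kappa)$ and $f_0\Phi(\kappa)$. The ideal gas formula is therefore asymptotically exact if and only if $\kappa\to\infty$. The peak disappears when $\kappa$ reaches the XY critical coupling, long before the Mott transition.

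## I. Introduction

Since the observation of the Mott transition [2], matter wave interference has been the standard probe of bosons in optical lattices. Interactions and temperature both reduce the coherent signal, and the two effects have to be separated.

Muradyan and Anglin [1] did this by computing the non-condensed number of the ideal gas in local density approximation. Band compression competes in their formula with the extra confinement supplied by the lattice beams, so the coherence first dips and then recovers. Measured coherence follows their curve in shallow lattices and then falls sharply. Their theory does not say where this fall occurs or what shape it has.

Related work has refined the ideal gas calculation [3] and added interactions numerically, in Popov mean field theory [4,5] and by quantum Monte Carlo [6,7]. Arrays of large condensates are also commonly modelled, without error control, by a classical XY model [8]. A rigorous classical limit is known on a fixed finite graph [9].

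Proofs of condensation are scarcer. In a harmonic trap without a lattice, the ideal gas condensate fraction was derived by Deuchert, Seiringer and Yngvason [10], in a limit where the interaction vanishes as the particle number grows. At fixed interaction, condensation is known for half-filled hard-core lattice bosons [11], and was recently proved for the homogeneous dilute gas at sufficiently low temperature [12]. None of these results locates a threshold in lattice height for the trapped gas.

The purpose of this paper is to find that threshold, and the coherence curve through it, with proofs. The interaction stays fixed in the thermodynamic limit, and our errors are uniform as the tunneling goes to zero. We treat the single-band model, so the formula we extend is the tight-binding form of the result of Ref. [1].

The paper is organized as follows. Section II defines the model and Section III states the theorem. Section IV derives the local correlations and the upper bound on the condensate, and Section V derives the lower bound. Section VI compares the result with ideal gas theory, and Section VII gives an outlook. Two technical estimates are proved in the Appendix.

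## II. Thermal equilibrium in an optical lattice plus harmonic trap

Consider atoms of mass $m$ in a cubic lattice with spacing $d$, tunneling energy $J$, on-site repulsion $U$ and trap frequencies $\omega_i$. As in Ref. [1], the $\omega_i$ may depend on the lattice height. Define
$$
j=\frac{J}{k_BT},\qquad u=\frac{U}{k_BT},\qquad R_i^2=\frac{2k_BT}{m\omega_i^2d^2},\qquad v_x=\sum_{i=1}^3\frac{x_i^2}{R_i^2}.
$$
The grand canonical state is $e^{-H}/Z$, with
$$
H=j\mathcal T+\sum_x\Big(\frac u2n_x^2-\mu_xn_x\Big),\qquad 
\mathcal T=\sum_{\langle xy\rangle}(a_x-a_y)^\dagger(a_x-a_y),\tag{1}
$$
and $\mu_x=\mu-v_x$. Uniform terms linear in $n_x$ have been absorbed into $\mu$. The sites form a periodic cube centred on the trap. We write $h$ for the one-body matrix of $j\mathcal T$, so $(h\phi)_x=j\sum_{y\sim x}(\phi_x-\phi_y)$.

Let $N$ be the mean particle number, and put $\mathcal V=\pi^{3/2}R_1R_2R_3$ and $\nu=N/\mathcal V$. In the *thermodynamic limit* the $R_i$ tend to infinity at fixed ratios, the side of the cube grows faster still, and $j,u,\nu$ stay fixed.

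The one-body density matrix is $\gamma_{xy}=\langle a_x^\dagger a_y\rangle$, with diagonal $\rho_x$. Its entries are non-negative, because $e^{-tH}$ has non-negative matrix elements in the occupation basis. We study
$$
g(z)=\frac1N\sum_x\gamma_{x,x+z},\qquad f_c=\frac{\|\gamma\|}{N}.\tag{2}
$$
The $g(z)$ are the Fourier coefficients of the quasimomentum distribution seen in time of flight. The norm $\|\gamma\|$ is the largest eigenvalue, so $f_c$ is the Penrose-Onsager condensate fraction.

## III. Coherence of the interacting gas

The result has three ingredients. The first is the ideal gas. With modified Bessel functions $I_l$, define
$$
F_z(j)=\sum_{n\ge1}n^{-3/2}\prod_{i=1}^3e^{-2nj}I_{z_i}(2nj),\qquad f_0=1-\frac{F_0(j)}{\nu}.\tag{3}
$$
Then $\mathcal VF_0(j)$ is exactly the tight-binding non-condensed number of Ref. [1], and $f_0$ is the corresponding coherent fraction.

The second is the peak filling of a Thomas-Fermi cloud of $Nf_0$ atoms, together with its Josephson coupling:
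$$
n_*=\Big(\frac{15\sqrt\pi}{8}\,\nu f_0\Big)^{2/5}u^{-3/5},\qquad \kappa=2jn_*.\tag{4}
$$

The third is the classical XY model on $\mathbb Z^3$, with weight $\exp[K\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y)]$. In the infinite volume state obtained from the boundary condition $\theta=0$, put $M(K)=\langle\cos\theta_0\rangle$ and $G_K(z)=\langle\cos(\theta_0-\theta_z)\rangle$. We use the following known facts.

- These expectations are non-decreasing in every ferromagnetic coupling, in finite or infinite volume (Ginibre's inequality [13]).
- The state is extremal, so $G_K(z)\to M(K)^2$ as $|z|\to\infty$. For all but countably many $K$, every translation invariant Gibbs state is a mixture of its global rotations [14,15].
- There is a $K_c>0$ with $M=0$ for $K<K_c$ and $M>0$ for $K>K_c$. For almost every $K$, the infrared bound [16] gives $M(K)^2\ge1-W/K$, where $W=\int\frac{d^3k}{(2\pi)^3}[\sum_i(1-\cos k_i)]^{-1}=0.505\ldots$

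Set $M(\infty)=G_\infty=1$, and define
$$
\Phi(\kappa)=\frac{15}2\int_0^1 s^2(1-s^2)\,M\big(\kappa(1-s^2)\big)^2\,ds.\tag{5}
$$

**Theorem.** *Fix $0<b<1$, and let $0<j\le1/b$ and $F_0(j)+b\le\nu\le1/b$. Then for every $z\in\mathbb Z^3$,*
$$
g(z)=\frac{F_z(j)}\nu+f_0\,\frac{15}2\int_0^1s^2(1-s^2)\,G_{\kappa(1-s^2)}(z)\,ds+o(1).\tag{6}
$$
*Moreover, with an absolute constant $C_0$,*
$$
f_0\Big(1-\frac{C_0}\kappa\Big)_+-o(1)\le f_c\le f_0\,\Phi(\kappa)+o(1).\tag{7}
$$
*Here the modulus of each error $o(1)$ has an upper limit, in the thermodynamic limit, which tends to zero as $u\to0$, uniformly in $j$ and $\nu$.*

As $|z|\to\infty$, the explicit terms of (6) tend to $f_0\Phi(\kappa)$. The limiting quasimomentum distribution therefore has a delta peak of exactly this weight, on top of a background without sharp peaks.

## IV. Local structure of the equilibrium state

In the proof we take $\mu$ as the independent variable and put
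$$
n_*=\frac\mu u,\qquad \kappa=2jn_*,\qquad \lambda=\frac{8\mu^{5/2}}{15\sqrt\pi\,u},\tag{8}
$$
with $\lambda$ in a compact subset of $(0,\infty)$. We will find $N/\mathcal V=F_0(j)+\lambda+o(1)$. Since $N$ increases with $\mu$, prescribing $\nu$ then forces $\lambda=\nu f_0+o(1)$, so (8) agrees asymptotically with (4).

The integrals in (5) and (6) are continuous on $0\le\kappa\le\infty$, because monotone functions are continuous almost everywhere. By compactness it is enough to treat sequences with $u\to0$ along which $j$, $\lambda$ and $\kappa$ converge, with the $R_i$ as large as we please at each $u$. From now on $\kappa\in[0,\infty]$ denotes the limit. The scales are
$$
\mu\sim u^{2/5},\qquad n_*\sim u^{-3/5},\qquad \mu n_*\sim u^{-1/5}\to\infty .
$$

Fix a small $\delta>0$, to be sent to zero last. Following the spatial separation used in Ref. [10], divide the lattice into the *core* $\mathcal C=\{v_x\le(1-\delta)\mu\}$, the *wings* $\mathcal W=\{v_x\ge\delta\}$, and the *shell* between them. In the core put
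$$
\bar n_x=\mu_x/u,\qquad \sigma_x=\bar n_x/n_*\in[\delta,1].
$$
Riemann sums give $\sum_{\mathcal C}\bar n_x=\lambda\mathcal V[1+O(\delta^2)]$ and $n_*|\mathcal C|\le\frac52\lambda\mathcal V$.

### A. Density bounds and decoupling

We have
$$
[H,a_x]=-(ha)_x-(un_x+u/2-\mu_x)a_x.\tag{9}
$$
Applying $t\ge1-e^{-t}$ to energy differences gives the energy-entropy inequality $\langle A^\dagger[H,A]\rangle\ge\langle A^\dagger A\rangle-\langle AA^\dagger\rangle$. Take $A=a_x$ and use $\langle n_x^2\rangle\ge\rho_x^2$. Then
$$
\langle a_x^\dagger(ha)_x\rangle+u\rho_x^2-(\mu_x+u/2)\rho_x\le1.\tag{10}
$$
The first term is at least $(h\rho)_x/2$, since $2\gamma_{xy}\le\rho_x+\rho_y$. In particular it is non-negative where $\rho$ is largest. Hence, for small $u$,
$$
\rho_x\le2n_*\quad\text{for all }x.\tag{11}
$$
This argument applies to any site potentials $\mu_x\le3\mu/2$, and with any bonds removed.

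For a sharper bound, let $\hat\rho_x$ be the positive root of $u\hat\rho^2-(\mu_x+u/2)\hat\rho=2$. It is a Lipschitz function of $\sqrt{v_x}$, so $|h\hat\rho|\le1$ for large $R_i$. Suppose that $\rho/\hat\rho$ had a maximum $t>1$. At that site the left side of (10) would be at least $-t/2+2t>1$, which is impossible. Thus $\rho\le\hat\rho$.

Now $\hat\rho_x\le(\mu_x)_+/u+2u^{-1/2}$ everywhere, and $\hat\rho_x\le4/v_x$ for $v_x\ge3\mu$. The number of atoms in the shell is therefore at most
$$
C\mathcal V\big(\delta^2+\mu^{3/2}u^{-1/2}+\sqrt\delta\big)=\mathcal V\big[O(\sqrt\delta)+o(1)\big].
$$

Next let $A$ be the core or the wings, $H_A$ the part of (1) inside $A$, and $X$ a Hermitian operator acting in $A$. Then
$$
\langle X\rangle\le\ln\mathrm{Tr}\,e^{-H_A+X}-\ln\mathrm{Tr}\,e^{-H_A}+4jn_*|\partial A|,\tag{12}
$$
where $\partial A$ is the set of bonds leaving $A$. To see this, start from the Peierls-Bogoliubov inequality $\langle X\rangle\le\ln\mathrm{Tr}\,e^{-H+X}-\ln Z$. The terms of $j\mathcal T$ on $\partial A$ are non-negative, so dropping them increases the first trace. It raises $\ln Z$ by at most their expectation in the decoupled state, which (11) bounds.

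The last term of (12) is $O(\mathcal V^{2/3})$ at fixed $u$. We omit such surface terms below.

### B. The wings

Let $\gamma_{\mathcal W}$ be the restriction of $\gamma$ to the wings, and let $\gamma^0$ be the density matrix of $H_{\mathcal W}$ with the term $un_x^2/2$ removed. In (12) take $X=t\sum B_{xy}a_x^\dagger a_y$, with $B$ real symmetric, $\|B\|\le1$ and $t=\sqrt u$.

In the first trace we drop the interaction. What remains is an ideal gas with one-body energies above $\delta/2$. Its log partition function has second $t$-derivative at most the variance of $X/t$, which is at most $C_\delta\mathcal V$ by Wick's theorem. In the second trace the interaction costs at most its ideal gas expectation, $C_\delta u\mathcal V$. Hence
$$
t\,\mathrm{Tr}\,B(\gamma_{\mathcal W}-\gamma^0)\le C_\delta(t^2+u)\mathcal V .
$$
As $B$ is arbitrary, $\gamma_{\mathcal W}-\gamma^0$ has trace norm $o(\mathcal V)$.

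Now expand $\gamma^0=\sum_{n\ge1}e^{-n(h_{\mathcal W}+v-\mu)}$. By the Feynman-Kac formula, the sum over $x$ of the $(x,x+z)$ entries of the $n$th term, divided by $\mathcal V$, tends to
$$
\pi^{-3/2}\int_{r^2\ge\delta}e^{-n(r^2-\mu)}d^3r\ \prod_ie^{-2nj}I_{z_i}(2nj).
$$
The terms are dominated by $C_\delta e^{-n\delta/2}$. Since also $\|\gamma^0\|\le C_\delta$, we obtain
$$
\sum_{x\in\mathcal W}\gamma_{x,x+z}=\mathcal V\big[F_z(j)+O(\sqrt\delta)+o(1)\big],\qquad \|\gamma_{\mathcal W}\|=o(\mathcal V).\tag{13}
$$

### C. Classical limit of the core

Up to a constant, $H_{\mathcal C}=j\mathcal T_{\mathcal C}+Q$, with $Q=\frac u2\sum_{\mathcal C}(n_x-\bar n_x)^2$. The coherent state with amplitudes $\sqrt{\bar n_x}$ has energy less than $|\mathcal C|$, while $\mathrm{Tr}\,e^{-Q/2}\le(C/\sqrt u)^{|\mathcal C|}$. Taking $X=Q/2$ in (12) therefore gives $\langle Q\rangle\le C|\mathcal C|\ln(1/u)$.

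Let $S_x$ be the phase operator, defined by $S|n\rangle=|n-1\rangle$ and $S|0\rangle=0$. Write
$$
a_x=\sqrt{\bar n_x}\,S_x+r_x,\qquad r_x=S_x\big(\sqrt{n_x}-\sqrt{\bar n_x}\big).
$$
Then $r_x^\dagger r_x\le(n_x-\bar n_x)^2/(\delta n_*)$, and the bound on $\langle Q\rangle$ yields
$$
\sum_{\mathcal C}\langle r_x^\dagger r_x\rangle=o(\mathcal V),\qquad \sum_{\mathcal C}|\rho_x-\bar n_x|=o(\mathcal V).\tag{14}
$$
Adding the three regions proves $N/\mathcal V=F_0(j)+\lambda+o(1)$.

**Lemma 1.** *Let $X=n_*^{-1}\sum_{x,y\in\mathcal C}B_{xy}a_x^\dagger a_y$, where $B$ is real symmetric and $\sum_y|B_{xy}|$ is uniformly bounded. Then*
$$
\ln\frac{\mathrm{Tr}\,e^{-Q+X}}{\mathrm{Tr}\,e^{-Q}}=\ln\int\prod_x\frac{d\theta_x}{2\pi}\,e^{E(\theta)}+o(|\mathcal C|),\tag{15}
$$
*where $E(\theta)=\sum_{x,y}B_{xy}\sqrt{\sigma_x\sigma_y}\cos(\theta_x-\theta_y)$.*

*Proof.* Obtain $X_0$ from $X$ by replacing $a_x$ with $\sqrt{\bar n_x}S_x$ in the off-diagonal terms, and $n_x$ with $\bar n_x$ in the diagonal ones. Put $\eta=(un_*^2)^{-1/2}$, which tends to zero. The Schwarz inequality gives
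$$
\pm(X-X_0)\le C_\delta\sum_x\Big[\eta+\frac{(n_x-\bar n_x)^2}{\eta n_*^2}\Big]\le C_\delta'\,\eta\,(|\mathcal C|+Q).
$$
It is thus enough to estimate $\mathrm{Tr}\,e^{-Q'+X_0}$, where $Q'=(1+o(1))Q$. Each one-site partition sum of $Q'$ is $(1+o(1))\sqrt{2\pi/u}$. This remains true if negative $n$ are included, because $u\bar n_x^2\to\infty$.

For the upper bound, allow negative occupations. By the min-max principle this increases the trace, and it turns $X_0$ into multiplication by $E(\theta)$. The Golden-Thompson inequality then bounds the trace by $\mathrm{Tr}\,e^{-Q'}$ times the integral in (15).

For the lower bound, split the occupations $n\ge0$ at each site into blocks of $L$ consecutive integers. In each block use the orthonormal phase states [17]
$$
L^{-1/2}\sum_{n\in\text{block}}e^{in\theta}|n\rangle,\qquad \theta\in\phi_x+2\pi\mathbb Z/L .
$$
In such a state $\langle S\rangle=(1-1/L)e^{i\theta}$, and $\langle Q'\rangle$ does not depend on $\theta$. Apply Peierls' inequality in this basis, and average over the offsets $\phi_x$. For fixed $L$, the sum over blocks, multiplied by $L$, is a Riemann sum equal to $(1+o(1))\sqrt{2\pi/u}$ per site. This gives the lower bound in (15) up to $O(|\mathcal C|/L)$. Finally let $L\to\infty$. ∎

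### D. Correlations in the core

Put $K_x=\kappa\sigma_x$. We claim that for every $z$,
$$
\sum_{x\in\mathcal C}\big|\gamma_{x,x+z}-\bar n_xG_{K_x}(z)\big|=o(\mathcal V).\tag{16}
$$
For $z=0$ this is (14), so let $z\ne0$.

*Finite $\kappa$.* Put $c_x=\gamma_{x,x+z}/\sqrt{\bar n_x\bar n_{x+z}}$. For a set $A\subset\mathcal C$, use (12) in the core with
$$
X=\frac t2\sum_{x\in A}\frac{a_x^\dagger a_{x+z}+a_{x+z}^\dagger a_x}{\sqrt{\bar n_x\bar n_{x+z}}}.
$$
Since $jn_*$ is bounded, Lemma 1 applies to both traces. We get
$$
t\sum_{x\in A}c_x\le\ln\frac{\Xi_A(t)}{\Xi_A(0)}+o(|\mathcal C|).
$$
Here $\Xi_A(t)$ is the XY partition function on $\mathcal C$, with the slowly varying couplings $K_x$ and the extra term $t\sum_A\cos(\theta_x-\theta_{x+z})$.

First take $A=\mathcal C$ and $t<0$. Cutting the core into large cubes shows that $\ln\Xi_{\mathcal C}(t)=\sum_x\psi(K_x,t)+o(|\mathcal C|)$, where $\psi$ is the pressure of the homogeneous model. The one-sided $t$-derivatives of $\psi$ at $t=0$ are expectations of $\cos(\theta_0-\theta_z)$ in translation invariant Gibbs states. They therefore equal $G_K(z)$, except for countably many $K>0$, which carry no weight in the limiting distribution of the $K_x$. Dividing by $t$ and letting $t\uparrow0$ gives
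$$
\sum_{\mathcal C}\big[c_x-G_{K_x}(z)\big]\ge-o(|\mathcal C|).
$$

Next take $t>0$ and $A=\{x:c_x>G_{K_x}(z)\}$. By convexity, the logarithm above is at most $t\sum_A\langle\cos(\theta_x-\theta_{x+z})\rangle$, evaluated in the perturbed XY model. By Ginibre's inequality, each expectation increases if we switch on the $t$ term everywhere and fix $\theta=0$ outside a cube of side $\ell$ around $x$. As $t\downarrow0$ and then $\ell\to\infty$, the resulting bound decreases to $G_{K_x}(z)$. Dominated convergence gives
$$
\sum_{\mathcal C}\big[c_x-G_{K_x}(z)\big]_+=o(|\mathcal C|).
$$
The last two displays prove (16).

*Infinite $\kappa$.* Fix $\kappa'\ge2$, and put $j'=\kappa'/2n_*$, so that eventually $j'<j/2$. Let $Z_{\mathcal C}(j)=\mathrm{Tr}\,e^{-Q-j\mathcal T_{\mathcal C}}$. Equation (12) with $X=(j-j')\mathcal T_{\mathcal C}$, followed by convexity, gives
$$
\langle\mathcal T_{\mathcal C}\rangle\le\frac{\ln Z_{\mathcal C}(j')-\ln Z_{\mathcal C}(j)}{j-j'}
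\le\frac{\ln Z_{\mathcal C}(0)-\ln Z_{\mathcal C}(j')}{j'}\le Cn_*|\mathcal C|\frac{\ln\kappa'}{\kappa'}.
$$
In the last step we used Lemma 1 and restricted the angles to $|\theta_x|\le\kappa'^{-1/2}$. Since $\kappa'$ is arbitrary, $\langle\mathcal T_{\mathcal C}\rangle=o(\mathcal V)$.

The quantity $\rho_x+\rho_{x+z}-2\gamma_{x,x+z}$ is the non-negative expectation of $(a_x-a_{x+z})^\dagger(a_x-a_{x+z})$. By telescoping along bonds, its sum is at most $C_z\langle\mathcal T_{\mathcal C}\rangle$. Together with (14), this proves (16).

Adding (13), (16) and the shell estimate, and letting $\delta\to0$, proves (6).

### E. Upper bound on the condensate

The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. We take as blocks the wings, the shell, and cubes of side $\ell$ tiling the core. The first two contribute $\mathcal V[O(\sqrt\delta)+o(1)]$.

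By (16), we may replace $\gamma$ in each cube by $\bar nG_K(x-y)$, with the local values of $\bar n$ and $K$, at total cost $o(\mathcal V)$. The Hilbert-Schmidt norm of this matrix, divided by $\bar n\ell^3$, tends to $M(K)^2$ as $\ell\to\infty$. Hence $\|\gamma\|\le\lambda\mathcal V\Phi(\kappa)+o(\mathcal V)$, which is the upper bound in (7).

## V. Coherence across the whole cloud

Equation (6) concerns fixed distances. The lower bound in (7) requires coherence over the entire core, whose size diverges at fixed $u$.

We obtain it by averaging over random routes before taking a second moment. This idea goes back to work on unpredictable paths [18,19] and its applications [20–22], and it was used for the continuum Bose gas in Ref. [12]. Here we insert one short world line on each bond of the route. Because the interaction is quadratic in the occupations, the cost of an encounter between two routes can be bounded explicitly, and it is of order $1/\kappa$.

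We need two estimates, both proved in the Appendix.

**Lemma 2.** *Shift each $\mu_x$ by at most $\delta\mu/8$. In the resulting equilibrium state, every set $A\subset\mathcal C$ satisfies*
$$
\Big\langle\prod_{x\in A}\frac1{n_x+1}\Big\rangle\le\Big(\frac D{n_*}\Big)^{|A|},\tag{17}
$$
*where $D$ depends only on $\delta$. If $\kappa<\infty$, one can take $D=25/\delta$.*

**Lemma 3.** *The ends of an axis-parallel segment of length $\ell$ can be joined by a random self-avoiding lattice path that stays within distance $C\ell^{3/4}$ of the segment and has the following property. For two independent copies, the number $|P\cap P'|$ of shared sites obeys*
$$
\mathbb E\,(1+\epsilon)^{|P\cap P'|}\le1+C\epsilon\qquad(0\le\epsilon\le\epsilon_0).
$$
*The constants $C$ and $\epsilon_0>0$ are absolute.*

### A. World lines

A *leg* is a one-particle trajectory over imaginary time $0\le t\le1$. Define a measure $\mathsf m$ on legs by starting the random walk with generator $-h$ from every site, and weighting it with $\exp\int_0^1\mu_{x(t)}dt$. On finite collections $\omega$ of legs use the measure $d\omega=\sum_k\mathsf m^{\otimes k}/k!$.

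Write $\omega_x(t)$ for the number of legs at $x$ at time $t$, and put $\omega\cdot\omega'=\sum_x\int_0^1\omega_x\omega'_x\,dt$. The Feynman-Kac formula reads
$$
\langle n'|e^{-H}|n\rangle=\int_{\omega(0)=n,\ \omega(1)=n'}w\,d\omega,\qquad 
w(\omega)=e^{-u\,\omega\cdot\omega/2}\prod_x\sqrt{\omega_x(0)!\,\omega_x(1)!}.\tag{18}
$$
Thus $Z$ is the integral of $w$ over *closed* collections, those with $\omega(1)=\omega(0)$. Likewise $Z\langle S_x^\dagger S_y\rangle$ is its integral over *open* collections, those with $\omega(1)-\omega(0)=\mathbf 1_y-\mathbf 1_x$.

For a directed bond $e=(e^-,e^+)$ in the core, let $\Omega_e$ be the set of legs that jump exactly once, along $e$. Its measure is $m_e\ge je^{-6j}$. For a set $B$ of bonds put $m_B=\prod_{e\in B}m_e$.

Let $P$ be a self-avoiding path from $x$ to $y$ in the core. Draw a closed collection with probability $w\,d\omega/Z$. Then add one leg from each $\Omega_e$, $e\in P$, independently with law $\mathsf m/m_e$. The result is an open collection with probability density
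$$
q_P(\omega)=\frac1{Zm_P}\sum_\alpha w(\omega-\alpha).
$$
Here $\alpha$ runs over all ways of picking from $\omega$ one leg in each $\Omega_e$.

For a random path, $\mathbb E\,q_P$ is still a probability density on open collections. The Schwarz inequality therefore gives
$$
1\le\langle S_x^\dagger S_y\rangle\ \mathbb E\,I(P,P'),\qquad I(P,P')=Z\int\frac{q_Pq_{P'}}w\,d\omega,\tag{19}
$$
with $P$ and $P'$ independent.

### B. The cost of an encounter

In $I(P,P')$, sort the pairs $\alpha,\alpha'$ by the set $B$ of bonds on which they pick the same leg. Call these common legs $\tau$, and write
$$
\alpha=\tau+\beta,\qquad \alpha'=\tau+\beta',\qquad \omega=\xi+\tau+\beta+\beta'.
$$
The picked legs have total measure $m_Pm_{P'}/m_B$. Integrating over them separately gives
$$
I(P,P')=\sum_B\frac1{Zm_B}\int d\xi\ \overline{\left[\frac{w(\xi+\beta)\,w(\xi+\beta')}{w(\xi+\tau+\beta+\beta')}\right]}.\tag{20}
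$$
The bar is the normalized average over the picked legs. The integral is restricted to $\xi(1)-\xi(0)=\Delta$, where $\Delta$ is fixed by $P$, $P'$ and $B$.

The interaction factors in the ratio combine into
$$
\exp\Big\{u\Big[-\tfrac12\xi\cdot\xi+\tau\cdot\xi+\alpha\cdot\alpha'-\tfrac12\tau\cdot\tau\Big]\Big\}.
$$
Each site is visited by at most two legs of $\alpha$, and at most two of $\alpha'$. Hence $\alpha\cdot\alpha'\le4|P\cap P'|$.

For the factorials, consider one site at time $0$, and let $n=\xi_x(0)$. If a leg of $\tau$ starts there, no leg of $\beta$ or $\beta'$ does, and the factor under the square root is $n!/(n+1)$. Otherwise that factor is $(n+k)!\,(n+k')!/(n+k+k')!\le n!$, with $k,k'\in\{0,1\}$. The same holds at time $1$. The ratio in (20) is therefore at most
$$
e^{4u|P\cap P'|}\,w(\xi)\,e^{u\,\tau\cdot\xi}\prod_{e\in B}\big[(\xi_{e^-}(0)+1)(\xi_{e^+}(1)+1)\big]^{-1/2}.
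$$

We bound $e^{u\tau\cdot\xi}$ by raising $\mu_x$ by $2u$ at the endpoints of the bonds in $B$. Call the new Hamiltonian $H_B$ and its partition function $Z_B$. Convexity and (11) give $Z_B/Z\le e^{8\mu|B|}$.

By (18), the $\xi$ integral is now a sum over $n$ of the matrix elements $\langle n+\Delta|e^{-H_B}|n\rangle$, weighted by the product over $B$. Since $e^{-H_B}$ is positive definite, each element is at most the geometric mean of the two corresponding diagonal elements. A further Schwarz inequality bounds the sum by
$$
Z_B\Big\langle\prod_{e\in B}\frac1{n_{e^-}+1}\Big\rangle_{H_B}^{1/2}\Big\langle\prod_{e\in B}\frac1{n_{e^+}+1}\Big\rangle_{H_B}^{1/2}\le Z_B\Big(\frac D{n_*}\Big)^{|B|},
$$
where we used Lemma 2. Finally, $B$ ranges over subsets of the shared bonds, of which there are at most $|P\cap P'|$. Summing gives
$$
I(P,P')\le(1+\epsilon)^{|P\cap P'|},\qquad 1+\epsilon=e^{4u}\Big(1+\frac{De^{6j+8\mu}}{jn_*}\Big).\tag{21}
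$$
This bound does not depend on the lengths of the paths.

### C. Lower bound on the condensate

We may assume $\kappa>0$. If $\kappa=\infty$, then $\epsilon\to0$. Otherwise $j\to0$ and $\epsilon\to50/(\delta\kappa)$.

Let $\sigma_x\ge2\delta$. Join the origin to $x$ by three axis-parallel segments, along which $v\le v_x$. In the thermodynamic limit the paths of Lemma 3 around these segments stay in the core. By (19) and (21), the ends $y,y'$ of each segment satisfy $\langle S_y^\dagger S_{y'}\rangle\ge1-C\epsilon$. For $\epsilon>\epsilon_0$ this holds trivially, after enlarging $C$.

The triangle inequality for the norm $\langle A^\dagger A\rangle^{1/2}$ then gives $\langle(S_0-S_x)^\dagger(S_0-S_x)\rangle\le18C\epsilon$. Lemma 2 gives $\langle S^\dagger S\rangle\ge1-D/n_*$ at both sites. Using these bounds for a dyadic sequence of values of $\delta$, we find
$$
\langle S_0^\dagger S_x\rangle\ge1-\frac{C_1}{\kappa\sigma_x}-o(1)\tag{22}
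$$
uniformly in the core, with $C_1$ absolute.

For any unit vector $\phi$, the Schwarz inequality gives $|\sum_x\phi_x\langle S_0^\dagger a_x\rangle|^2\le\|\gamma\|$. Optimizing over $\phi$, and using (14) and (22), we obtain
$$
\|\gamma\|\ge\sum_{\mathcal C}\bar n_x\langle S_0^\dagger S_x\rangle^2-o(\mathcal V)\ge\sum_{\mathcal C}\bar n_x-\frac{2C_1n_*|\mathcal C|}\kappa-o(\mathcal V).
$$
Letting $\delta\to0$ gives the lower bound in (7), with $C_0=5C_1$. This completes the proof of the Theorem. ∎

## VI. Comparison with ideal gas theory

The infrared bound, and the vanishing of $M$ below $K_c$, give
$$
\Big(1-\frac W\kappa\Big)_+^{5/2}\le\Phi(\kappa)\le\Big(1-\frac{K_c}\kappa\Big)_+^{3/2}\Big(1+\frac{3K_c}{2\kappa}\Big).\tag{23}
$$
The right side is less than one for every finite $\kappa$. By (7), therefore, **the true condensate fraction approaches the ideal gas value if and only if $\kappa\to\infty$.** This includes every fixed $j>0$. In that regime a sufficiently small fixed $U$ gives condensation in the thermodynamic limit, at any given temperature below the ideal critical one.

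The peak weight $f_0\Phi(\kappa)$ is positive exactly when $\kappa>K_c$. In physical units, with $\bar\omega^3=\omega_1\omega_2\omega_3$, the threshold is
$$
J_*=\frac{K_c}2\,k_BT\,\Big(\frac{8\pi}{15Nf_0}\Big)^{2/5}\Big(\frac{2U}{m\bar\omega^2d^2}\Big)^{3/5}.\tag{24}
$$
The published numerical value of the critical coupling is $K_c\approx0.4542$ [23]. For $J\le J_*$ the condensate fraction is $o(1)$, however large the ideal gas value may be.

At the threshold $U/(Jn_*)=2u/K_c$ tends to zero, whereas a Mott state at filling $n_*$ is expected only when this ratio is at least of order one. The loss of coherence is instead thermal. Repulsion spreads the cloud until the Josephson energy of a bond is comparable with $k_BT$, and the phases then disorder from the edge inward. A sharp departure from the ideal gas curve thus signals interactions, as argued in Ref. [1], but it need not signal a Mott transition.

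Interference fringes outlast the condensate. For a nearest-neighbour displacement $z$, Ginibre's inequality gives $G_K(z)\ge I_1(K)/I_0(K)$. So $g(z)$ has a positive limit for $0<\kappa\le K_c$, where $f_c\to0$. This proves, in the present regime, that contrast can persist without condensation, as was found numerically in Ref. [6].

### Coherency saturation

As the lattice is raised, $F_0(j)$ increases toward $\zeta(3/2)$, while the tightening trap increases $\nu$. This is the competition that produces the dip and recovery of $f_0$ in Ref. [1].

Our errors are uniform, so the Theorem applies along any equilibrium ramp that stays in its parameter range with $u$ small. The temperature need not be constant. Any dip and recovery of $f_0$ at fixed positive values of $j$ is then reproduced by $f_c$, and is followed by a collapse at $j\sim u^{3/5}$. This whole sequence can therefore occur without Mott shells.

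We do not claim that this explains the kinks observed in Ref. [24]. Those experiments have only a few atoms per site, far from the limit treated here.

## VII. Conclusion and outlook

At weak coupling, the ideal gas coherent fraction of a trapped lattice gas is multiplied by a single function $\Phi(\kappa)$, determined by the classical XY model. We have derived the full quasimomentum distribution, found the threshold at which its sharp peak disappears, and identified exactly when the ideal gas formula gives the true condensate fraction.

Some questions remain open. We expect $f_c=f_0\Phi(\kappa)+o(1)$ for all $\kappa$, but for $K_c<\kappa<\infty$ we have proved this equality only for the peak weight. In particular, (7) does not establish $f_c>0$ for $K_c<\kappa\le C_0$. We have also not obtained a rate of convergence in $u$, or included higher bands. Both would be needed to use Eq. (6) for quantitative thermometry.

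## Appendix

### 1. Proof of Lemma 2

Throughout, the $\mu_x$ may be shifted by up to $\delta\mu/4$. The constants $c,C>0$ may depend on $\delta$.

*Exponential moments.* Let $X=s\sum_{x\in A}n_x$ with $|s|\le1$, and put
$$
Y=X+js^2\sum_{\langle xy\rangle\in\partial A}(n_x+n_y).
$$
The operator $e^Xe^{-H}$ is the ordered exponential of $X-e^{tX}He^{-tX}$ over $0\le t\le1$. In the Hermitian part of this generator, hopping across $\partial A$ is multiplied by $\cosh ts\le1+s^2$. That part is therefore at most $Y-H$.

Apply Trotter's formula and Hölder's trace inequality in each sector of fixed particle number. The anti-Hermitian parts contribute only unitary factors, so
$$
\langle e^X\rangle\le\frac{\mathrm{Tr}\,e^{-H+Y}}{\mathrm{Tr}\,e^{-H}}\le\exp\langle Y\rangle_{H-Y}.\tag{A1}
$$
The second step is convexity. With $s=\mu/8$ and (11), this gives
$$
\langle e^{\mu n_x/8}\rangle\le e^{3\mu n_*/8}.\tag{A2}
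$$

*Average density.* Our aim is to show $\rho_o\ge cn_*$ at every site $o\in\mathcal C$. By (9), the matrix $\langle[a_y^\dagger,[H,a_x]]\rangle$ equals
$$
\mathcal L=h+\mathrm{diag}(2u\rho_x+u/2-\mu_x).
$$
As an equilibrium double commutator, it is positive semidefinite.

Put $\ell=\lceil6\sqrt{j/(\delta\mu)}\,\rceil$. Let $\chi_x=\prod_i\cos[\pi(x_i-o_i)/2\ell]$ when all $|x_i-o_i|<\ell$, and $\chi_x=0$ otherwise. Then $\sum\chi_x^2=\ell^3$ and $\chi\cdot h\chi\le\delta\mu\ell^3/4$. In the thermodynamic limit $\mu_x\ge(3/4-o(1))\delta\mu$ on the support of $\chi$. So $\chi\cdot\mathcal L\chi\ge0$ implies
$$
\sum_x\chi_x^2\rho_x\ge\frac\delta5\,n_*\ell^3.\tag{A3}
$$
If $\ell=1$, this is the desired bound, with $c=\delta/5$. That case covers $\kappa<\infty$, where $j/\mu\to0$.

*Pointwise density for $\ell\ge2$.* Now $j/\mu$ is comparable to $\ell^2$. By the local limit theorem for random walks, the entries of $e^{-h/\mu}$ are at most $C\ell^{-3}$. Between $o$ and the support of $\chi$ they are at least $c\ell^{-3}$.

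Put $\tilde\gamma_{xy}=\chi_x\gamma_{xy}\chi_y$. By (10) and (11),
$$
\mathrm{Tr}\,h\tilde\gamma=\sum_x\chi_x^2\langle a_x^\dagger(ha)_x\rangle+j\sum_{\langle xy\rangle}(\chi_x-\chi_y)^2\gamma_{xy}\le C\mu n_*\ell^3.
$$
Jensen's inequality and (A3) give $\mathrm{Tr}\,e^{-h/\mu}\tilde\gamma\ge cn_*\ell^3$. Since $\gamma_{xy}\ge0$, the upper bound on the entries of $e^{-h/\mu}$ yields $\chi\cdot\gamma\chi\ge cn_*\ell^6$.

To pass to a single site we use the Duhamel inner product
$$
(A,A')=Z^{-1}\int_0^1\mathrm{Tr}\big[e^{-tH}A^\dagger e^{-(1-t)H}A'\big]\,dt .
$$
It satisfies $(A,[H,A'])=\langle[A^\dagger,A']\rangle$ and [25]
$$
0\le\tfrac12\langle A^\dagger A+AA^\dagger\rangle-(A,A)\le\tfrac1{12}\langle[A^\dagger,[H,A]]\rangle.\tag{A4}
$$
The matrix $\Gamma_{xy}=(a_x,a_y)$ is symmetric with non-negative entries. Since $\chi\cdot\mathcal L\chi\le C\mu\ell^3$, Eq. (A4) gives $\chi\cdot\Gamma\chi\ge cn_*\ell^6$.

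By (9),
$$
(h\Gamma)_{xy}+\big(a_y,(un_x+u/2-\mu_x)a_x\big)=\delta_{xy}.
$$
All matrix elements of $e^{-tH}$ and $a_x$ are non-negative. We may therefore bound the second term by inserting
$$
un_x+u/2-\mu_x\le v_x+4\mu+u(n_x-4n_*)_+ .
$$
The last piece contributes at most $\eta=Cun_*^2e^{-\mu n_*/16}$, by the Schwarz inequality, (A4) and (A2). Hence $(h+v+4\mu)\Gamma\ge-\eta$ entry by entry.

The semigroup $e^{-t(h+v+4\mu)}$ has non-negative entries and row sums at most one. Let $\Pi$ be its value at $t=1/\mu$. Integrating over $t$ gives $\Gamma\ge\Pi\Gamma-\eta/\mu$ entry by entry, and symmetry then gives $\Gamma\ge\Pi\Gamma\Pi-2\eta/\mu$.

In the thermodynamic limit, $v\le\mu$ out to arbitrarily large distances from $o$. So $\Pi_{ox}\ge c\ell^{-3}\chi_x$. Since $\eta/\mu\to0$, we conclude that
$$
\rho_o+\tfrac12\ge\Gamma_{oo}\ge c\,\ell^{-6}\,\chi\cdot\Gamma\chi-2\eta/\mu\ge c'n_* .
$$

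*Inverse moments.* Fix $c$ such that $\rho\ge cn_*$ in the core for all shifts up to $\delta\mu/4$. Take a state as in Lemma 2, and apply (A1) with $s=-s_0$, where $s_0=\delta\mu/16$. The total shift stays below $\delta\mu/4$, so for every $A\subset\mathcal C$,
$$
\big\langle e^{-s_0\sum_An_x}\big\rangle\le e^{(-cs_0+24js_0^2)n_*|A|}\le e^{-cs_0n_*|A|/2}.
$$
Now use $(n+1)^{-1}\le L^{-1}+e^{s_0(L-n)}$ with $L=cn_*/4$, and expand the product over $A$. The left side of (17) is at most
$$
\Big(\frac4{cn_*}+e^{-cs_0n_*/4}\Big)^{|A|}\le\Big(\frac5{cn_*}\Big)^{|A|},
$$
because $s_0n_*\sim u^{-1/5}$. Thus $D=5/c$. ∎

### 2. Proof of Lemma 3

The construction is a variant of the multiscale paths of Refs. [18–20]. Let the segment be $[0,\ell]$ on the first axis. Define a transverse displacement
$$
Y(t)=\sum_{k\ge-1}\sum_i2^{3k/4}\,\zeta_{ki}\,\big(1-|2^{-k}t-i|\big)_+ .
$$
The sum includes only those tent functions whose support lies in $[0,\ell]$, and the $\zeta_{ki}$ are independent and uniform in $[0,1]^2$. Then $Y(0)=Y(\ell)=0$ and $|Y|\le C\ell^{3/4}$. The slope of $Y$ is bounded by a constant times $\sum_k2^{-k/4}<\infty$.

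In each plane $x_1=t<\ell$, the path takes a shortest route from $\lfloor Y(t)\rfloor$ to $\lfloor Y(t+1)\rfloor$, and then steps into the next plane. It is self-avoiding and has a bounded number of sites in each plane. Two copies can meet in plane $t$ only on the event $E_t=\{|Y(t)-Y'(t)|\le C\}$.

Take integers $0\le s<t\le\ell/2$. Choose $k$ with $(t-s)/4<2^k\le(t-s)/2$, and let $i$ be an integer nearest to $2^{-k}t$. This tent is supported in $(s,\ell)$, and its height at $t$ is at least $1/2$.

Condition on all variables except $\zeta_{ki}$. This fixes every event $E_{s'}$ with $s'\le s$, and leaves $E_t$ with probability at most $C(t-s)^{-3/2}$. Hence, for $0=t_0<t_1<\dots<t_r\le\ell/2$,
$$
\mathbb P(E_{t_1}\cap\dots\cap E_{t_r})\le\prod_{p=1}^rC\,(t_p-t_{p-1})^{-3/2}.
$$

Let $\mathcal N$ count the events $E_t$ that occur with $0<t\le\ell/2$. Expanding over subsets gives, for small $\eta$,
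$$
\mathbb E\,(1+\eta)^{\mathcal N}\le\sum_{r\ge0}\Big(C\eta\sum_{n\ge1}n^{-3/2}\Big)^r\le1+C'\eta .
$$
The same argument, run from the other end, bounds the count $\mathcal N'$ for the second half. Since $|P\cap P'|\le C(2+\mathcal N+\mathcal N')$, the Schwarz inequality completes the proof. ∎

## References

[1] G. Muradyan and J. R. Anglin, arXiv:0807.2426 (2008).

[2] M. Greiner, O. Mandel, T. Esslinger, T. W. Hänsch and I. Bloch, Nature **415**, 39 (2002).

[3] P. B. Blakie and W.-X. Wang, Phys. Rev. A **76**, 053620 (2007).

[4] G.-D. Lin, W. Zhang and L.-M. Duan, Phys. Rev. A **77**, 043626 (2008).

[5] D. Baillie and P. B. Blakie, arXiv:0906.4606 and arXiv:0905.4783 (2009).

[6] Y. Kato, Q. Zhou, N. Kawashima and N. Trivedi, Nature Phys. **4**, 617 (2008).

[7] S. Trotzky *et al.*, Nature Phys. **6**, 998 (2010).

[8] A. Trombettoni, A. Smerzi and P. Sodano, New J. Phys. **7**, 57 (2005).

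[9] Z. Ammari and A. Ratsimanetrimanana, arXiv:1904.09128 (2019).

[10] A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019).

[11] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[12] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*; *A density-uniform condensate bound for dilute Bose gases*; *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprints, github.com/openai/math (2026).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[14] A. Messager, S. Miracle-Solé and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[15] J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **89**, 303 (1983).

[16] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[17] D. T. Pegg and S. M. Barnett, Phys. Rev. A **39**, 1665 (1989).

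[18] I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998).

[19] O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).

[20] E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018).

[21] Y. Peres and A. Sly, arXiv:1409.4490 (2014).

[22] C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[23] M. Campostrini, M. Hasenbusch, A. Pelissetto and E. Vicari, Phys. Rev. B **74**, 144506 (2006).

[24] F. Gerbier *et al.*, Phys. Rev. Lett. **95**, 050404 (2005).

[25] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978). In the energy eigenbasis, (A4) is the inequality $1\le(t/2)\coth(t/2)\le1+t^2/12$.
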